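# A short proof of Bulatov's connectivity and quasi-2-decomposition theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulatov proved that any two maximal elements of a finite smooth idempotent algebra omitting type 1 are joined by a directed path of thin edges. He used this to prove rectangularity and quasi-2-decomposability of subdirect products. We give short proofs of all three theorems, with the original hypotheses and the original edges. Connectivity and quasi-2-decomposability follow, independently of each other, from one lemma on simple algebras. The argument gives the strong forms of both theorems for all finite algebras in the generated variety, smooth or not.

## 1. Introduction

### 1.1. Setting

We use the setting of [6, 7]. All algebras are finite and idempotent, isomorphic algebras are identified, and simple algebras have at least two elements. We often use that, by idempotence, the pairs $(a,c)$ and $(b,c)$ generate $\operatorname{Sg}(a,b)\times\{c\}$.

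An algebra is *affine* if it is term equivalent to the full idempotent reduct of a module. A *majority pair* is a two-element algebra with a majority term and no semilattice term.

A proper congruence $\theta$ of $\operatorname{Sg}(a,b)$ makes $\{a/\theta,b/\theta\}$ a *thick edge* of

- *semilattice type*, if some term is a semilattice operation on this set;
- *majority type*, if no term is, but some term is a majority operation on it;
- *affine type*, if $\operatorname{Sg}(a,b)/\theta$ is affine.

An algebra is *smooth* if $a/\theta\cup b/\theta$ is a subalgebra for every thick edge of the first two types.

Throughout, $\mathcal K$ is a finite class of similar smooth algebras, closed under subalgebras and homomorphic images, that generates a variety omitting type 1. The class of finite members of this variety is $\mathcal V$.

A ternary term $g'$ satisfies the *majority condition* if it is a majority operation on all thick majority edges in $\mathcal K$ and $g'(x,g'(x,y,y),g'(x,y,y))=g'(x,y,y)$. A ternary term $h'$ satisfies the *minority condition* if it obeys the Mal'tsev identities on all thick affine edges in $\mathcal K$ and $h'(h'(x,y,y),y,y)=h'(x,y,y)$.

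Thin edges are defined relative to fixed terms $\cdot,g,h$, constructed in [6]. We use only these properties of them.

- The identities $x\cdot(x\cdot y)=(x\cdot y)\cdot x=x\cdot y$ hold, and $\cdot$ is a semilattice operation on all thick semilattice edges in $\mathcal K$.
- The term $g$ satisfies the majority condition.
- The term $h$ satisfies the minority condition and is the first projection on all thick majority edges in $\mathcal K$.

For $a,b\in A\in\mathcal V$, the ordered pair $a\to b$ is a *thin edge* of

- *semilattice type*, if $a\cdot b=b\cdot a=b$;
- *affine type*, if $h(b,a,a)=b$ and $b\in\operatorname{Sg}(a,h'(a,a,b))$ for every $h'$ satisfying the minority condition;
- *majority type*, if $b$ lies in each of $\operatorname{Sg}(a,g'(a,b,b))$, $\operatorname{Sg}(a,g'(b,a,b))$ and $\operatorname{Sg}(a,g'(b,b,a))$ for every $g'$ satisfying the majority condition.

We allow loops. These notions depend only on $\operatorname{Sg}(a,b)$, and $a\to a\cdot b$ is always a thin semilattice edge.

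Call a thin majority edge $a\to b$ *special* if, for some $\theta$, the quotient $\operatorname{Sg}(a,b)/\theta$ is a majority pair in $\mathcal K$ and $b\in\operatorname{Sg}(a,b')$ for all $b'\in b/\theta$. Every such edge is special in the sense of [7]. In members of $\mathcal K$ the two notions coincide, by smoothness.

Paths are directed. An *s-path* uses thin semilattice edges, an *as-path* uses thin semilattice and affine edges, and an *asm-path* uses arbitrary thin edges. An asm-path is *special* if its majority edges are special.

An element $b$ is *s-maximal* if every element reachable from $b$ by an s-path has an s-path back to $b$. These reachable elements then form an *s-component* (a "maximal component" in [7]). The same terminology applies to as- and asm-paths. The three sets of maximal elements are denoted $\max(A)$, $\operatorname{amax}(A)$ and $\operatorname{umax}(A)$, respectively.

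### 1.2. The theorems

**Theorem A (connectivity).** *Let $a,b\in A\in\mathcal V$. There is $c\in A$ with a special path from $a$ to $c$ and an s-path from $b$ to $c$.*

*Consequently, if $b\in\max(A)\cup\operatorname{amax}(A)$, there is a special path from $a$ to $b$. If $b\in\operatorname{umax}(A)$, there is an asm-path from $a$ to $b$.*

**Theorem B (quasi-2-decomposition).** *Let $R$ be a subdirect product of $A_1,\dots,A_n\in\mathcal V$. Let $J$ be a family of subsets of $[n]$ containing all two-element subsets, and put*
$$E_J=\{\mathbf c\in A_1\times\dots\times A_n:\ \operatorname{pr}_Y\mathbf c\in\operatorname{pr}_YR\text{ for all }Y\in J\}.$$
*Every $\mathbf a\in E_J$ has an as-path in $E_J$ to some $\mathbf b\in R$. In particular, $\operatorname{pr}_Y\mathbf a$ has an as-path to $\operatorname{pr}_Y\mathbf b$ in $\operatorname{pr}_YR$ for every $Y\in J$.*

*If $X\in J$ and $\operatorname{pr}_X\mathbf a\in\operatorname{amax}(\operatorname{pr}_XR)$, one can also require $\operatorname{pr}_X\mathbf b=\operatorname{pr}_X\mathbf a$.*

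**Theorem C (rectangularity).** *Let $R$ be a subdirect product of $A_1,A_2\in\mathcal V$ that is linked, that is, connected as a bipartite graph. Let $X_1\subseteq A_1$ and $X_2\subseteq A_2$ be both s-components or both as-components. If $R$ meets $X_1\times X_2$, then $X_1\times X_2\subseteq R$.*

### 1.3. Previous work and what is new

These theorems are due to Bulatov [7]: see Theorem 21 and Corollary 22, Theorem 29 and Corollary 31, and Proposition 26 there.

His proof of connectivity has six claims, three levels of cases, and a second induction on the depth of an element. It also invokes the undirected connectivity theorem of [6], which is proved there using tame congruence theory and Kearnes's classification of simple idempotent algebras. A relational proof of the undirected theorem appears in [2]. His proof of quasi-2-decomposability uses connectivity and rectangularity, followed by two further long inductive arguments.

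Brady [4] gives a proof, based on Bulatov's, of the related "yellow connectivity" property of bounded width algebras. Brady, Đapić, Marković, Prokić and Uljarević [5] axiomatize the edges and simplify the initial part of the theory for *minimal Taylor* algebras. This does not cover all smooth algebras, and passing to a minimal Taylor reduct can change both the edges and the maximal elements. For general smooth algebras, Bulatov's is the only earlier proof we know.

Our contribution is the notion of a *split*, together with Lemma 2, which classifies the simple algebras that have one. A minimal counterexample to connectivity has a split, and so does a minimal counterexample to ternary quasi-2-decomposition. This has three consequences.

1. Theorem A follows from Lemma 2 by one short induction. Sections 2–4 are its complete proof. They use no undirected connectivity, depth induction, rectangularity or absorption theory.
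2. Theorem B needs neither Theorem A nor Theorem C.
3. The special paths in Theorem A, and the assertions about $J$ and $X$ in Theorem B, are obtained in all of $\mathcal V$. In [7] they are stated for $\mathcal K$.

Several ingredients are Bulatov's. The relations generated by $(a,b),(b,a)$ and by $(b,a,a),(a,b,a),(a,a,b)$, and the use of an automorphism swapping $a$ and $b$, come from [6]. Moving a tolerance walk along paths, and reducing to pairs that generate the algebra, come from [7]. Lemmas 1 and 3 are versions of lemmas in [7] and are reproved here. The proof of Theorem C follows [7] and is included for completeness. We do not treat the further rectangularity results of [7].

Apart from the fixed terms needed to state the theorems, we use one external result. It is classical, and is also used in [5, 7].

**Fact** ([8, 9]; see [3] for an elementary proof). *Let $S$ be a finite idempotent algebra in a variety omitting type 1. Suppose $S$ is abelian, that is,*
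$$t(u,\bar c)=t(u,\bar d)\ \Longrightarrow\ t(v,\bar c)=t(v,\bar d)$$
*for all terms $t$, elements $u,v$ and tuples $\bar c,\bar d$. Then $S$ is affine.*

## 2. Lifting edges

The following is immediate from the definitions.

$(*)$ In an affine member of $\mathcal K$, every ordered pair is a thin affine edge. In a majority pair in $\mathcal K$, every ordered pair is a thin majority edge.

**Lemma 1.** *Let $\pi:A\to B$ be a surjective homomorphism in $\mathcal V$.*

*(a) The image of a thin edge is a thin edge of the same type.*

*(b) If $\pi(a)\to e$ is a thin edge, there is a thin edge $a\to b$ of the same type with $\pi(b)=e$. If $B$ is a majority pair in $\mathcal K$ and $e\ne\pi(a)$, there is such a special edge.*

*Proof.* Part (a) is immediate. For (b), choose $b\in\pi^{-1}(e)$ with $|\operatorname{Sg}(a,b)|$ least. Then
$$c\in\operatorname{Sg}(a,b)\ \text{ and }\ e\in\operatorname{Sg}(\pi(a),\pi(c))\quad\Longrightarrow\quad b\in\operatorname{Sg}(a,c).\tag{1}$$
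Indeed, $\operatorname{Sg}(a,c)$ contains some $b'\in\pi^{-1}(e)$, and minimality gives $\operatorname{Sg}(a,b')=\operatorname{Sg}(a,b)$.

For the semilattice type, use the edge $a\to a\cdot b$.

For the affine type, replace $b$ by $h(b,a,a)$. This element lies in $\pi^{-1}(e)\cap\operatorname{Sg}(a,b)$, so it is also a minimal choice. Now $h(b,a,a)=b$, and (1) applies to $c=h'(a,a,b)$.

For the majority type, apply (1) to $g'(a,b,b)$, $g'(b,a,b)$ and $g'(b,b,a)$. For the last assertion, let $\theta$ be the kernel of $\pi$ on $\operatorname{Sg}(a,b)$ and apply (1) to all $c\in b/\theta$. ∎

We mostly apply Lemma 1 to projections. A path in a projection of a relation *lifts* to a path in the relation, starting from any tuple over its first vertex. The other coordinates then move along paths of the same kind.

## 3. The split lemma

In this section "path" means either s-path throughout or as-path throughout. A set is *closed* if no path leaves it.

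**Definition.** Let $A\in\mathcal V$ with $|A|>1$. A *split* of $A$ is a pair $(U,W)$ of nonempty closed subsets such that

- **(S1)** every element of $A$ has a path to $U\cup W$;
- **(S2)** $\operatorname{Sg}(u,w)=A$ for all $u\in U$ and $w\in W$.

By (S2) and idempotence, $U\cap W=\emptyset$. By Lemma 1, a homomorphism $\pi$ onto a nontrivial algebra carries a split to a split. In particular,
$$\pi(U)\cap\pi(W)=\emptyset.\tag{2}$$

**Lemma 2.** *A simple algebra $S\in\mathcal V$ with a split $(U,W)$ belongs to $\mathcal K$, and is affine or a majority pair.*

*Proof.* For $R\le S\times B$, write $Z(R)=\{e\in B: S\times\{e\}\subseteq R\}$.

**Step 1.** *The only tolerances of $S$ (reflexive symmetric subalgebras of $S^2$) are equality and $S^2$.*

Let $\tau$ be a tolerance other than equality. Its transitive closure is a congruence, hence equals $S^2$. So there is a $\tau$-walk $(x_0,\dots,x_k)$ with $x_0\in U$ and $x_k\in W$.

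The $\tau$-walks of length $k$ form a subalgebra of $S^{k+1}$, which is subdirect because it contains the constant tuples. For each coordinate in turn, lift a path from its current entry to $U\cup W$. Entries in $U$ stay in $U$, and entries in $W$ stay in $W$. We obtain a $\tau$-walk from $U$ to $W$ inside $U\cup W$. Hence $\tau\supseteq\{u,w\}^2$ for some $u\in U$ and $w\in W$, and (S2) gives $\tau=S^2$.

**Step 2.** *If $R\le S\times B$ and $\operatorname{pr}_1R=S$, then either the second coordinate of a pair in $R$ determines the first, or $Z(R)\neq\emptyset$.*

Having a common $R$-neighbour is a tolerance of $S$. If it is equality, the first alternative holds. Otherwise any $u\in U$ and $w\in W$ have a common neighbour, which lies in $Z(R)$ by (S2).

**Step 3.** *$S\in\mathcal K$.*

Write $S=\pi(C)$, where $C$ is a subalgebra of a finite product of members of $\mathcal K$ and $|C|$ is least. Some coordinate projection $p$ is nonconstant on $C$. Its fibres are proper subalgebras, so none maps onto $S$. Thus $R=\{(\pi(c),p(c)):c\in C\}$ has $Z(R)=\emptyset$. By Step 2, $S$ is a homomorphic image of $p(C)\in\mathcal K$.

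**Step 4.** *If $R\le S^2$ is symmetric and $Z(R)\ne\emptyset$, then $Z(R)$ meets $U\cup W$.*

Such an $R$ is subdirect, and so is $\{(x,y,z):(x,z),(y,z)\in R\}$. The latter relation contains a triple $(u,w,e)\in U\times W\times Z(R)$. Lifting a path from $e$ to some $e'\in U\cup W$ gives a triple $(u',w',e')$ in it with $u'\in U$ and $w'\in W$. By (S2), $e'\in Z(R)$.

**Step 5.** *Let $a\in U$ and $b\in W$. No term is a semilattice operation on $\{a,b\}$, and some automorphism swaps $a$ and $b$.*

If some term were a semilattice operation on $\{a,b\}$, then $\cdot$ would be one, since $S\in\mathcal K$. This would give a thin semilattice edge between the disjoint closed sets $U$ and $W$.

Hence the symmetric subdirect relation $R=\operatorname{Sg}((a,b),(b,a))$ contains neither $(a,a)$ nor $(b,b)$. If $e\in Z(R)\cap U$, then $(a,e),(a,b)\in R$ generate $\{a\}\times S$, which contains $(a,a)$. Similarly, $e\in Z(R)\cap W$ would give $(b,b)\in R$. So $Z(R)=\emptyset$ by Step 4. By Step 2 and symmetry, $R$ is the graph of an automorphism.

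**Step 6.** *Conclusion.*

Fix $a\in U$, $b\in W$ and an automorphism $\varphi$ swapping them. Put
$$T=\operatorname{Sg}\big((b,a,a),(a,b,a),(a,a,b)\big)\le S^3.$$
This relation is invariant under permutations of coordinates. Step 2, applied to $T\le S\times S^2$, leaves two cases.

*Case 1: any two coordinates of a triple in $T$ determine the third.* Since $a$ and $b$ generate $S$, the relation $T$ contains $(x,a,\varphi(x))$ and $(a,x,\varphi(x))$ for all $x$. Applying a term $t$ to $(u,a,\varphi(u))$ and the triples $(a,c_i,\varphi(c_i))$ gives
$$\big(t(u,a,\dots,a),\ t(a,\bar c),\ \varphi(t(u,\bar c))\big)\in T.$$
The first entry does not depend on $\bar c$. Therefore $t(u,\bar c)=t(u,\bar d)$ if and only if $t(a,\bar c)=t(a,\bar d)$. So $S$ is abelian, and hence affine by the Fact.

*Case 2: $S\times\{(c,d)\}\subseteq T$ for some $c,d$.* We claim that $(a,a,a)\in T$. This is clear if $c=d=a$, so by symmetry assume $c\ne a$. The relation
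$$Q=\operatorname{pr}_{12}T=\operatorname{Sg}\big((a,a),(a,b),(b,a)\big)$$
contains the graph of the involution $\varphi$, and $a,c\in Z(Q)$. Thus
$$\{(x,y):(\varphi(x),y)\in Q\text{ and }(\varphi(y),x)\in Q\}$$
is a tolerance containing $(a,c)$. By Step 1 it is $S^2$, so $Q=S^2$.

It follows that *every symmetric $R\le S^2$ with $Z(R)\neq\emptyset$ equals $S^2$*. Indeed, by Step 5 every element of $U\cup W$ is the image of $a$ under an automorphism. So by Step 4, $\alpha(a)\in Z(R)$ for some automorphism $\alpha$. Then $R$ contains the $\alpha$-images of the three generators of $Q=S^2$.

Apply this to the symmetric relations $T_z=\{(x,y):(x,y,z)\in T\}$. Since $c\in Z(T_d)$, we get $T_d=S^2$. By the symmetry of $T$, this gives $d\in Z(T_a)$. Hence $T_a=S^2$, which proves the claim.

So some term $m$ satisfies $m(b,a,a)=m(a,b,a)=m(a,a,b)=a$. Applying $\varphi$ shows that $m$ is a majority operation on $\{a,b\}$. By Step 5, $\{a,b\}$ is a thick majority edge with $\theta$ the equality relation. As $S\in\mathcal K$ is smooth, $S=\operatorname{Sg}(a,b)=\{a,b\}$ is a majority pair. ∎

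## 4. Proof of Theorem A

We use induction on $|A|$. Let $U$ be the set of elements reachable from $a$ by special paths. Let $W$ be the set of elements with no s-path to $U$. We must show that $W=\emptyset$, so suppose otherwise.

The sets $U$ and $W$ are nonempty, disjoint and closed under s-paths, and (S1) holds by the definition of $W$. Let $u\in U$ and $w\in W$. If $\operatorname{Sg}(u,w)\neq A$, induction gives an element reachable from $u$ by a special path and from $w$ by an s-path. It lies in $U$, contradicting $w\in W$. So $(U,W)$ is a split for s-paths.

Let $\pi:A\to S$ be a homomorphism onto a simple algebra, and take $u\in U$ and $w\in W$. By Lemma 2, $S$ lies in $\mathcal K$ and is affine or a majority pair. By $(*)$ and Lemma 1, there is a thin affine or special edge $u\to u'$ with $\pi(u')=\pi(w)$. But $u'\in U$, which contradicts (2).

This proves the first assertion. For the others, append the path from $c$ back to $b$ given by the maximality of $b$. ∎

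## 5. Completing squares

**Lemma 3.** *Let $A,B\in\mathcal V$, and let $P\le A\times B$ contain $(a,c)$, $(b,c)$ and $(a,d)$. Suppose $a\to b$ is a thin semilattice, thin affine or special edge, and $c\to d$ is a thin semilattice or affine edge. Then $(b,d)\in P$.*

*Proof.* Affine algebras and majority pairs have no thin semilattice edges except loops, so they satisfy $x\cdot y=x$.

We first show that every edge $a\to b$ of the three listed kinds satisfies $b\in\operatorname{Sg}(a,b\cdot a)$. For a semilattice edge, $b\cdot a=b$. For a special edge, $b\cdot a\in b/\theta$. For an affine edge, note that $h(x,y,z\cdot y)$ satisfies the minority condition, so
$$b\in\operatorname{Sg}(a,h(a,a,b\cdot a))\subseteq\operatorname{Sg}(a,b\cdot a).$$

If $c\to d$ is a semilattice edge, then $P$ contains $(b,c)\cdot(a,d)=(b\cdot a,d)$. This pair and $(a,d)$ generate $(b,d)$. The case where $a\to b$ is a semilattice edge is symmetric.

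Otherwise $c\to d$ is affine and $a\to b$ is affine or special. Put $b'=h(b,a,a)$. Then $b'=b$ or $b'\in b/\theta$, respectively, so $b\in\operatorname{Sg}(a,b')$. The relation $P$ contains $(b',c)$ and
$$h\big((b,c),(a,c),(a,d)\big)=(b',h(c,c,d)).$$
These two pairs generate $(b',d)$, which together with $(a,d)$ generates $(b,d)$. ∎

Filling a grid one square at a time gives the following rule, where a path is identified with its vertex set.

**Grid rule.** *Let $p$ be an as-path in $A$ starting at $a$, and $q$ an as-path in $B$ starting at $c$. If $P\le A\times B$ contains $p\times\{c\}$ and $\{a\}\times q$, then it contains $p\times q$.*

## 6. Proof of Theorem B

In this section all paths are as-paths. For $a\in A_i$, let $F(a)$ be the set of elements reachable from $a$ in $A_i$.

**Lemma 4.** *Let $R\le A_1\times A_2\times A_3$ with $A_i\in\mathcal V$. If $(a_i,a_j)\in\operatorname{pr}_{ij}R$ for all $i<j$, then $R$ meets $F(a_1)\times F(a_2)\times F(a_3)$.*

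*Proof.* Call a triple *bad* for $R$ if it satisfies the hypothesis but not the conclusion. Take a counterexample with $|A_1|+|A_2|+|A_3|$ least. Then
$$(x_1,x_2,x_3)\text{ bad and }(u,x_2,x_3)\in R\quad\Longrightarrow\quad\operatorname{Sg}(x_1,u)=A_1,\tag{3}$$
because the triple stays bad for $R\cap(\operatorname{Sg}(x_1,u)\times A_2\times A_3)$. Such a $u$ always exists, and $(x_1,x_j),(u,x_j)\in\operatorname{pr}_{1j}R$ for $j=2,3$. The same holds in the other coordinates, so
$$(x_1,x_2,x_3)\text{ bad}\quad\Longrightarrow\quad A_i\times\{x_j\}\subseteq\operatorname{pr}_{ij}R\ \text{ for all }i\ne j.\tag{4}$$
In particular, $R$ is subdirect.

Fix a bad triple $(a_1,a_2,a_3)$ and put $X_i=F(a_i)$. By (4) and the grid rule, $X_i\times X_j\subseteq\operatorname{pr}_{ij}R$. So every triple in $X_1\times X_2\times X_3$ is bad. Applying (4) again gives $A_1\times X_j\subseteq\operatorname{pr}_{1j}R$ for $j=2,3$. Define
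$$U=\operatorname{pr}_1\big(R\cap(A_1\times X_2\times X_3)\big),\qquad W=\{w\in A_1:F(w)\cap U=\emptyset\}.$$
These sets are disjoint, $U\ne\emptyset$, and $a_1\in W$. The set $U$ is closed by Lemma 1. By its definition, $W$ is closed and (S1) holds. If $w\in W$ and $(u,x_2,x_3)\in R$ with $x_2\in X_2$ and $x_3\in X_3$, then $(w,x_2,x_3)$ is bad, so (3) gives (S2). Thus $(U,W)$ is a split of $A_1$.

Let $\pi:A_1\to S$ be a homomorphism onto a simple algebra. The closed set $\pi(W)$ contains $\pi(a_1)$ and misses $\pi(U)$, by (2). So $(\pi(a_1),a_2,a_3)$ is bad for the image of $R$ in $S\times A_2\times A_3$. By minimality, $A_1$ is simple.

By Lemma 2, $A_1$ lies in $\mathcal K$ and is affine or a majority pair. It has a nonempty proper closed subset, so by $(*)$ it is not affine. By symmetry, all three $A_i$ are majority pairs in $\mathcal K$. Now apply $g$ to triples $(b_1,a_2,a_3)$, $(a_1,b_2,a_3)$ and $(a_1,a_2,b_3)$ of $R$. This gives $(a_1,a_2,a_3)\in R$, a contradiction. ∎

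The passage to higher arity is modelled on the Baker–Pixley argument [1].

*Proof of Theorem B.* We may add all sets of size at most one to $J$, since this does not change $E_J$. We use downward induction on $|J|$. If $[n]\in J$, then $E_J=R$.

Otherwise let $I\subseteq[n]$ be a minimal set outside $J$. Then $|I|\ge3$, say $1,2,3\in I$. It suffices to find a path in $E_J$ from $\mathbf a$ to its subalgebra $E_{J\cup\{I\}}$. Put
$$E=\{\mathbf c\in E_J: c_i=a_i\text{ for all }i\in I\setminus\{1,2,3\}\},$$
$$E'=\operatorname{pr}_{123}E,\qquad R'=\operatorname{pr}_{123}(R\cap E).$$

Since $I\setminus\{i\}\in J$ for $i=1,2,3$, the relation $R'$ contains triples $(b_1,a_2,a_3)$, $(a_1,b_2,a_3)$ and $(a_1,a_2,b_3)$. Let $B_i=\operatorname{Sg}(a_i,b_i)$. Lemma 4, applied to $R'\cap(B_1\times B_2\times B_3)$, gives $(d_1,d_2,d_3)\in R'$ and paths $p_i$ from $a_i$ to $d_i$ inside $B_i$.

The algebra $E'$ contains $R'$ and $(a_1,a_2,a_3)$. Hence it contains
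$$B_1\times\{a_2\}\times\{a_3\},\qquad\{a_1\}\times B_2\times\{a_3\},\qquad\{a_1\}\times\{a_2\}\times B_3.$$
By the grid rule, $p_1\times p_2\times\{a_3\}\subseteq E'$. Choose a path $p$ from $(a_1,a_2)$ to $(d_1,d_2)$ inside $p_1\times p_2$, moving one coordinate at a time. By the grid rule again, $p\times p_3\subseteq E'$.

So $E'$ contains a path from $(a_1,a_2,a_3)$ to $(d_1,d_2,d_3)$. Lift it to a path in $E$ starting at $\mathbf a$. Its endpoint agrees on $I$ with a tuple of $R$, and so lies in $E_{J\cup\{I\}}$. This completes the induction.

Projecting the resulting path from $\mathbf a$ to $\mathbf b\in R$ gives the paths in $\operatorname{pr}_YR$. If $\operatorname{pr}_X\mathbf a$ is as-maximal, then $\operatorname{pr}_XR$ has a path from $\operatorname{pr}_X\mathbf b$ back to $\operatorname{pr}_X\mathbf a$. Lift it to $R$, starting at $\mathbf b$, and replace $\mathbf b$ by the endpoint. ∎

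**Corollary** (quasi-majority term, [7, Theorem 32]). *There is a term $m$ such that, for all $a,b\in A\in\mathcal V$, each of $m(b,a,a)$, $m(a,b,a)$ and $m(a,a,b)$ is reachable from $a$ by an as-path.*

*Proof.* The free algebra on $x,y$ is finite, so it lies in $\mathcal V$. Apply Lemma 4 to the relation $\operatorname{Sg}((y,x,x),(x,y,x),(x,x,y))$ and the triple $(x,x,x)$. Then map $x\mapsto a$, $y\mapsto b$ and use Lemma 1(a). ∎

## 7. Proof of Theorem C

Unless stated otherwise, paths and components here are of the kind (s or as) in the statement. We use induction on $|A_1|+|A_2|$. The claim is trivial if either algebra has one element, so assume neither does.

Fix a vertex $v$ of the bipartite graph $R$. Put $N_0=\{v\}$, and let $N_{k+1}$ be the set of neighbours of $N_k$. These sets are subalgebras of the two sides alternately. Let $k$ be least such that $N_{k+1}$ is a whole side. By symmetry, assume $N_{k+1}=A_2$.

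Then $N_k$ is a proper subalgebra of $A_1$. The relation $R'=R\cap(N_k\times A_2)$ is subdirect in $N_k\times A_2$. It is linked, because $N_k\cup N_{k+1}$ is the ball of radius $k+1$ around $v$.

Take a pair of $R'$ with second entry in $X_2$, and lift a path from its first entry to a component $X'$ of $N_k$. This shows that $R'$ meets $X'\times X_2$, so $X'\times X_2\subseteq R$ by induction. Hence
$$C=\{a\in A_1:\{a\}\times X_2\subseteq R\}$$
is nonempty. Applying Lemma 3 along paths in $X_2$ gives the following.

$(\dagger)$ If $a\in C$, if $a\to b$ is a thin semilattice, thin affine or special edge, and if $b$ has a neighbour in $X_2$, then $b\in C$.

Choose $(b,c)\in R\cap(X_1\times X_2)$. The subalgebra $D=\{a:(a,c)\in R\}$ contains $C$ and $b$. By Theorem A, some $e\in D$ is reachable within $D$ from $C$ by a special path and from $b$ by an s-path. Then $e\in X_1$, and $e\in C$ by $(\dagger)$.

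Finally, lifting paths from $(b,c)$ shows that every element of $X_1$ has a neighbour in $X_2$. Every element of $X_1$ is reachable from $e$ within $X_1$, so $(\dagger)$ gives $X_1\subseteq C$. ∎
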